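\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\ho}{\hat\omega}
\newcommand{\hs}{\hat\sigma}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF EXISTENCE AND UNIQUENESS FOR FU-YAU HESSIAN EQUATIONS\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Phong, Picard, and Zhang proved that each Fu-Yau Hessian equation has a unique admissible solution for every large value of $\int_X e^u\ho^n$. We give a short proof of their theorem, in every dimension, for every slope, and with the same admissible set. The implicit function theorem, applied once at a constant function, produces a one-parameter family of solutions. Any other admissible solution with large normalization is touched from above by a member of this family, and the strong maximum principle forces the two to agree. No a priori estimate for the non-linear equation is used.
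\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of existence and uniqueness for the equation of Fu and Yau \cite{FY1},
\begin{equation}\label{FY}
i\ddb(e^u\ho-\alpha'e^{-u}\rho)\wedge\ho^{n-2}+\alpha'(i\ddb u)^2\wedge\ho^{n-2}+\mu\,\ho^n=0,
\end{equation}
and for its analogues of higher degree. Throughout, $(X,\ho)$ is a compact connected K\"ahler manifold of dimension $n\geq2$ and $V=\int_X\ho^n$. The slope $\alpha'$ is a real number, $\rho$ is a smooth real $(1,1)$-form, $\mu$ is a smooth real function, and one solves for a real function $u$.

For $n=2$, equation (\ref{FY}) is the reduction of the Hull-Strominger system \cite{H,S} on certain torus bundles over K3 surfaces, and it was solved in \cite{FY1,FY2}. Phong, Picard, and Zhang gave a parabolic proof in that dimension \cite{PPZ2} and treated $\alpha'<0$ in all dimensions \cite{PPZ1}. The general case was settled independently by Chu, Huang, and Zhu \cite{CHZ1} and by Phong, Picard, and Zhang \cite{PPZ}. The latter paper deals more generally with the Fu-Yau Hessian equations
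\begin{equation}\label{FYH}
i\ddb\{e^{ku}\ho-\alpha'e^{(k-\gamma)u}\rho\}\wedge\ho^{n-2}+\alpha'(i\ddb u)^{k+1}\wedge\ho^{n-k-1}+\mu\,\ho^n=0,
\end{equation}
where $k\in\{1,\dots,n-1\}$ and $\gamma>0$. Equation (\ref{FY}) is the case $(k,\gamma)=(1,2)$. We prove the main theorem of \cite{PPZ} in the following form.

\begin{theorem}\label{main}
Assume that $\int_X\mu\,\ho^n=0$. Let $\delta,\tau$ be the constants of {\rm\cite[Theorem 1]{PPZ}}, or more generally any positive constants subject to {\rm(\ref{small})} below, and put
\begin{equation}\label{Ups}
\Upsilon_k=\left\{u\in C^2(X,\R):\ e^{-\gamma u}<\delta,\ \ |\alpha'|\,|e^{-u}i\ddb u|^k_{\ho}<\tau\right\}.
\end{equation}
There is a constant $M_0$ such that, for every $M\geq M_0$, equation {\rm(\ref{FYH})} has exactly one solution $u\in\Upsilon_k$ with $\int_Xe^u\ho^n=M$. This solution is smooth, and
\begin{equation}\label{asymp}
\|u-\log(M/V)\|_{C^3(X,\ho)}\leq CM^{-\min\{k,\gamma\}}.
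\end{equation}
The constants $M_0$ and $C$ depend only on $(X,\ho),\alpha',\rho,\mu,k,\gamma,\delta,\tau$.
\end{theorem}

In \cite{PPZ} the constants $\delta,\tau$ are determined by the other data, so $M_0$ has the dependence stated there.

Let us compare the two proofs. In \cite{PPZ}, both existence and uniqueness come from the continuity method. To close it, one needs a $C^0$ estimate by Moser iteration, followed by estimates of first, second, and third order, with enough control in $M$ to keep the path inside $\Upsilon_k$. The proofs for $k=1$ in \cite{CHZ1,CHZ2} also rest on a priori estimates and the continuity method. We replace all of this by two observations.

First, if we write $u=\log(M/V)+w$ and divide by $(M/V)^k$, the equation becomes a small perturbation of $\Delta e^{kw}=0$. The implicit function theorem at $w=0$ then gives a solution $u_M$ for every large $M$. By itself this gives uniqueness only among small $w$, whereas $\Upsilon_k$ allows $i\ddb u$ to be of size $e^u$.

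Second, the functions $u_M$ depend continuously on $M$ and tend uniformly to $+\infty$. One of them must therefore touch a competing solution $v$ from above. To apply the strong maximum principle, we need ellipticity along the segment joining the two solutions. The Hessian inequality in (\ref{Ups}) is not convex in the pair $(u,i\ddb u)$. But ellipticity is needed only near a point of contact, and at such a point the two values of $u$ agree, so the inequality just confines $i\ddb u$ to a ball.

Both techniques are classical. The implicit function theorem was applied to the Hull-Strominger system on K\"ahler Calabi-Yau threefolds by Li and Yau \cite{LY}, Andreas and Garcia-Fernandez \cite{AGF}, and Collins, Picard, and Yau \cite{CPY}. Our existence proof is a scalar version of the large radius argument in \cite{CPY}. Translating $u$ so as to rescale the data of (\ref{FY}) also appears in Huang \cite{Hu}. The uniqueness proof is an instance of the sweeping principle associated with Serrin and McNabb \cite{Mc,Sa}. The set $\Upsilon_k$, and the fact that the equation is elliptic on it, are due to \cite{PPZ}; we reprove that fact in Lemma \ref{elliptic}. Our contribution is to show that these tools suffice for the whole theorem.

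\section{Proof of Theorem 1: A Sweeping Argument}

We use the scalar form of the equation from \cite{PPZ}. For a real $(1,1)$-form $\chi$ with eigenvalues $\lambda_j$ relative to $\ho$, we have $|\chi|^2_{\ho}=\sum\lambda_j^2$, and $\hs_\ell(\chi)$ denotes the $\ell$-th elementary symmetric function of the $\lambda_j$. Thus $\hs_\ell(\chi)\,\ho^n=\binom n\ell\chi^\ell\wedge\ho^{n-\ell}$. Set
\begin{equation}
\Delta f=\hat g^{p\bar q}\p_p\p_{\bar q}f=\hs_1(i\ddb f),\qquad (L_\rho f)\,\ho^n=n\,i\ddb(f\rho)\wedge\ho^{n-2}.
\end{equation}
Let $\kappa=\frac{k+1}{k}\binom{n-1}{k}^{-1}\leq2$. Multiply (\ref{FYH}) by $n/k$, and rename the quantities $\kappa\alpha'$, $-\rho/(k\kappa)$, $-n\mu/k$, $\kappa\tau$ as $\alpha'$, $\rho$, $\mu$, $\tau$. The set $\Upsilon_k$ is unchanged, and the equation becomes
\begin{equation}\label{scalar}
P(u):=\frac1k\Delta e^{ku}+\alpha'L_\rho e^{(k-\gamma)u}+\alpha'\hs_{k+1}(i\ddb u)=\mu.
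\end{equation}
We keep this convention from now on. Let $a^{p\bar q}\p_p\p_{\bar q}$ be the second order part of $L_\rho$, and fix $\Lambda$ with $-\Lambda\hat g^{p\bar q}\leq a^{p\bar q}\leq\Lambda\hat g^{p\bar q}$. Our only requirement on $\delta,\tau>0$ is
\begin{equation}\label{small}
|\alpha'|\,|k-\gamma|\,\Lambda\,\delta+\binom{n-1}{k}\tau\leq1.
\end{equation}

The constants in \cite[(2.6), (2.7)]{PPZ} satisfy $|\alpha'|(k+\gamma)^3\Lambda\delta\leq2^{-13}$ and $\binom{n-1}{k}\tau=2^{-7}$. For them the left side of (\ref{small}) is at most $2^{-13}+2^{-7}$. If those formulas are applied to the data before renaming, the bound is $2^{-13}/k+2^{-7}\kappa$ instead, so (\ref{small}) holds under either reading. The rescaling to $V=1$ made in \cite{PPZ} changes neither $\Upsilon_k$ nor $|\alpha'|\Lambda$.

Theorem \ref{main} follows from the next two statements, which are proved in Sections \ref{sec-family} and \ref{sec-contact}.

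\begin{theorem}\label{family}
There exist $M_0>0$ and a continuous map $M\mapsto u_M$ from $[M_0,\infty)$ to $C^3(X)$ such that each $u_M$ is a smooth solution of {\rm(\ref{scalar})}, lies in $\Upsilon_k$, and satisfies $\int_Xe^{u_M}\ho^n=M$ and {\rm(\ref{asymp})}.
\end{theorem}

\begin{theorem}\label{contact}
If $u,v\in\Upsilon_k$ solve {\rm(\ref{scalar})} and $\min_X(u-v)=0$, then $u=v$.
\end{theorem}

\noindent{\it Proof of Theorem \ref{main}:} In view of Theorem \ref{family}, only uniqueness remains. Let $v\in\Upsilon_k$ be a solution with $\int_Xe^v\ho^n=M\geq M_0$, and consider the continuous function
\[
m(N)=\min_X\,(u_N-v),\qquad N\in[M,\infty).
\]
Since $e^{u_M}$ and $e^v$ have the same integral, $m(M)\leq0$. By (\ref{asymp}), $m(N)\to+\infty$ as $N\to\infty$. Hence $m(N)=0$ for some $N\geq M$, and Theorem \ref{contact} gives $v=u_N$. Integrating $e^v=e^{u_N}$ shows that $N=M$. Q.E.D.

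\section{The Linearized Operator}

In local coordinates, $P(u)$ is a smooth function of $(x,u,Du,D^2u)$. Its linearization at $u$ has the form
\begin{equation}\label{lin}
h\mapsto F^{p\bar q}[u]\,\p_p\p_{\bar q}h+b[u]\cdot Dh+c[u]\,h,
\end{equation}
where the coefficients are again smooth functions of $(x,u,Du,D^2u)$. Writing $\hs_\ell^{p\bar q}(\chi)$ for the derivative of $\hs_\ell$ with respect to the entry $\chi_{p\bar q}$, we read off from (\ref{scalar}) that
\begin{equation}\label{F}
F^{p\bar q}[u]=e^{ku}\hat g^{p\bar q}+\alpha'(k-\gamma)e^{(k-\gamma)u}a^{p\bar q}+\alpha'\hs_{k+1}^{p\bar q}(i\ddb u).
\end{equation}

\begin{lemma}\label{elliptic}
If a $C^2$ function $u$ satisfies the two inequalities in {\rm(\ref{Ups})} at a point $x$, then $F^{p\bar q}[u]$ is positive definite at $x$.
\end{lemma}

\noindent{\it Proof:} Choose coordinates in which, at $x$, $\hat g$ is the identity and $e^{-u}i\ddb u$ is diagonal with entries $\lambda_j$. Then $e^{-ku}\hs_{k+1}^{p\bar q}(i\ddb u)$ is diagonal. Its $p$-th entry is the sum of the $\binom{n-1}{k}$ products $\lambda_{j_1}\cdots\lambda_{j_k}$ with $j_1<\dots<j_k$ all different from $p$, and each product satisfies $|\alpha'\lambda_{j_1}\cdots\lambda_{j_k}|<\tau$. Every eigenvalue of $e^{-ku}F^{p\bar q}[u]$ is therefore strictly greater than
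\[
1-|\alpha'|\,|k-\gamma|\,\Lambda\,\delta-\binom{n-1}{k}\tau,
\]
which is non-negative by (\ref{small}). Q.E.D.

\section{The Family of Solutions}\label{sec-family}

We prove Theorem \ref{family}. Fix $\beta=1/2$. We use three textbook facts.
\begin{enumerate}
\item[(a)] Let $Y,Z$ be Banach spaces and $\Phi:\R^2\times Y\to Z$ a $C^1$ map which vanishes at the origin. If its partial derivative along $Y$ at the origin is an isomorphism, then there is a $C^1$ map $w(s,t)\in Y$, defined near $(0,0)$, with $w(0,0)=0$ and $\Phi(s,t,w(s,t))=0$ \cite[(10.2.1)]{D}.
\item[(b)] The Laplacian is an isomorphism from the functions of mean zero in $C^{3,\beta}(X)$ onto the functions of mean zero in $C^{1,\beta}(X)$.
\item[(c)] A $C^2$ solution of a linear second order elliptic equation, whose coefficients and right side are locally $C^{j,\beta}$, is locally $C^{j+2,\beta}$ \cite[Theorem 6.17]{GT}.
\end{enumerate}

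Substitute
\begin{equation}\label{subs}
u=\log(M/V)+w,\qquad s=(V/M)^\gamma,\qquad t=(V/M)^k.
\end{equation}
Then $t\,(P(u)-\mu)$ equals
\begin{equation}
Q(s,t,w):=\frac1k\Delta e^{kw}+s\,\alpha'L_\rho e^{(k-\gamma)w}+t\left\{\alpha'\hs_{k+1}(i\ddb w)-\mu\right\},
\end{equation}
and the normalization reads $\int_Xe^w\ho^n=V$. We now let $s,t$ be independent real parameters. For every $w\in C^{3,\beta}(X)$,
\begin{equation}\label{mean}
\int_XQ(s,t,w)\,\ho^n=0.
\end{equation}
Indeed, $\mu$ has mean zero, and each of the other terms times $\ho^n$ is exact because $d\ho=0$. For instance, $(i\ddb w)^{k+1}\wedge\ho^{n-k-1}=d\{i\bar\p w\wedge(i\ddb w)^k\wedge\ho^{n-k-1}\}$.

Define $\Phi:\R^2\times C^{3,\beta}(X)\to C^{1,\beta}(X)$ by
\begin{equation}
\Phi(s,t,w)=Q(s,t,w)+\frac1V\int_Xe^w\ho^n-1.
\end{equation}
If $\Phi(s,t,w)=0$, then integration and (\ref{mean}) give $\int_Xe^w\ho^n=V$, and hence $Q(s,t,w)=0$. The map $\Phi$ is smooth, since it is built from bounded linear maps and from products and exponentials in the Banach algebras $C^{j,\beta}(X)$. It vanishes at the origin, and its derivative in $w$ there is
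\[
h\mapsto\Delta h+\frac1V\int_Xh\,\ho^n,
\]
which is an isomorphism by (b). So (a) provides a $C^1$ family of zeros $w(s,t)$, and $\|w(s,t)\|_{C^{3,\beta}}\leq C(|s|+|t|)$ for small $s,t$.

For large $M$, define $u_M$ by (\ref{subs}) with $w=w(s,t)$. It depends continuously on $M$, solves (\ref{scalar}), has the required normalization, and satisfies (\ref{asymp}). By (\ref{asymp}), both $e^{-\gamma u_M}$ and $|e^{-u_M}i\ddb u_M|_{\ho}$ tend uniformly to $0$ as $M\to\infty$. Thus $u_M\in\Upsilon_k$ for all $M\geq M_0$, where $M_0$ depends only on the data listed in Theorem \ref{main}.

Finally, suppose that $u_M\in C^{j,\beta}$ for some $j\geq3$. Differentiating (\ref{scalar}) shows that each first coordinate derivative of $u_M$ solves a linear equation with principal part $F^{p\bar q}[u_M]\p_p\p_{\bar q}$, and with coefficients and right side in $C^{j-2,\beta}$. By Lemma \ref{elliptic} and (c), $u_M\in C^{j+1,\beta}$. By induction, $u_M$ is smooth. Q.E.D.

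\section{The Strong Comparison Principle}\label{sec-contact}

\subsection{Proof of Theorem \ref{contact}}

We use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following form. Let $L$ be a uniformly elliptic linear second order operator on an open ball, with bounded coefficients and non-positive zeroth order coefficient. If a $C^2$ function $h\geq0$ satisfies $Lh\leq0$ and vanishes at one point of the ball, then it vanishes on the whole ball.

Put $h=u-v\geq0$ and $v_\theta=v+\theta h$ for $0\leq\theta\leq1$. By (\ref{lin}),
\begin{equation}\label{diff}
0=P(u)-P(v)=A^{p\bar q}\p_p\p_{\bar q}h+b\cdot Dh+c\,h,\qquad A^{p\bar q}=\int_0^1F^{p\bar q}[v_\theta]\,d\theta,
\end{equation}
where $b$ and $c$ are the corresponding averages of $b[v_\theta]$ and $c[v_\theta]$. All these coefficients are continuous.

Let $x$ be a zero of $h$. Then $v_\theta(x)=u(x)=v(x)$ for every $\theta$, so at $x$ we have
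\begin{equation}
e^{-\gamma v_\theta}=e^{-\gamma u},\qquad e^{-v_\theta}i\ddb v_\theta=\theta\,e^{-u}i\ddb u+(1-\theta)\,e^{-v}i\ddb v.
\end{equation}
By the triangle inequality, every $v_\theta$ satisfies both inequalities of (\ref{Ups}) at $x$. Lemma \ref{elliptic} shows that $A^{p\bar q}$ is positive definite at $x$, and by continuity it is uniformly so on a small coordinate ball around $x$. On that ball, (\ref{diff}) gives
\[
A^{p\bar q}\p_p\p_{\bar q}h+b\cdot Dh-|c|\,h=-(c+|c|)\,h\leq0,
\]
so $h$ vanishes there by the strong maximum principle. The zero set of $h$ is thus open. It is also closed and non-empty, and $X$ is connected, so $h\equiv0$. Q.E.D.

\medskip
The proof of Theorem \ref{main} is now complete.

\subsection{Remark on the case $k=1$}

When $k=1$, the same argument gives uniqueness in a larger class than $\Upsilon_1$.

\begin{proposition}\label{k1}
Let $k=1$, and let $v\in C^2(X,\R)$ solve {\rm(\ref{scalar})} with $\int_Xe^v\ho^n=M\geq M_0$. If $F^{p\bar q}[v]\geq0$ on $X$, or if $\alpha'\leq0$, then $v=u_M$.
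\end{proposition}

\noindent{\it Proof:} As in Section 2, choose $N\geq M$ so that $h=u_N-v$ has minimum $0$. The hypothesis $v\in\Upsilon_k$ was used only to show that $A^{p\bar q}>0$ at each zero $x$ of $h$. For $k=1$ the expression (\ref{F}) is affine in the Hessian, so at $x$
\[
A^{p\bar q}=\frac12\left(F^{p\bar q}[u_N]+F^{p\bar q}[v]\right)=F^{p\bar q}[u_N]-\frac{\alpha'}2\,\hs_2^{p\bar q}(i\ddb h).
\]
Since $F^{p\bar q}[u_N]>0$, the first formula settles the case $F^{p\bar q}[v]\geq0$. For the other case, note that the eigenvalues of $\hs_2^{p\bar q}(\chi)$ are the sums $\sum_{j\neq p}\lambda_j$ of eigenvalues of $\chi$. As $i\ddb h\geq0$ at the minimum point $x$, the second formula gives $A^{p\bar q}>0$ when $\alpha'\leq0$. Q.E.D.

\medskip
For the Fu-Yau equation, where $\gamma=2$, we have
\[
(n-1)F^{p\bar q}[v]=\hs_2^{p\bar q}(\omega'),\qquad \omega'=e^v\ho-\alpha'e^{-v}\rho+(n-1)\alpha'\,i\ddb v,
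\]
in the convention of (\ref{scalar}). This is positive definite when $\omega'$ lies in the cone $\Gamma_2=\{\hs_1>0,\ \hs_2>0\}$, because there $\hs_1^2=\sum\lambda_j^2+2\hs_2>\lambda_p^2$. Proposition \ref{k1} therefore gives uniqueness in the whole $\Gamma_2$ class for $M\geq M_0$ and either sign of $\alpha'$. For $\alpha'<0$, with a normalization on $\|e^{-u}\|_{L^n}$, uniqueness in that class and monotonicity of the family of solutions were obtained from a priori estimates by Chu, Huang, and Zhu \cite{CHZ2}.

\begin{thebibliography}{99}
\small

\bibitem{AGF} B. Andreas and M. Garcia-Fernandez, {\it Solutions of the Strominger system via stable bundles on Calabi-Yau threefolds}, Comm. Math. Phys. 315 (2012), 153--168.

\bibitem{CHZ1} J. Chu, L. Huang, and X.H. Zhu, {\it The Fu-Yau equation in higher dimensions}, arXiv:1801.09351.

\bibitem{CHZ2} J. Chu, L. Huang, and X.H. Zhu, {\it The Fu-Yau equation on compact astheno-K\"ahler manifolds}, arXiv:1803.01475.

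\bibitem{CPY} T.C. Collins, S. Picard, and S.T. Yau, {\it The Strominger system in the square of a K\"ahler class}, arXiv:2211.03784.

\bibitem{D} J. Dieudonn\'e, {\it Foundations of Modern Analysis}, Academic Press, 1960.

\bibitem{FY1} J.X. Fu and S.T. Yau, {\it The theory of superstring with flux on non-K\"ahler manifolds and the complex Monge-Amp\`ere equation}, J. Differential Geom. 78 (2008), 369--428.

\bibitem{FY2} J.X. Fu and S.T. Yau, {\it A Monge-Amp\`ere type equation motivated by string theory}, Comm. Anal. Geom. 15 (2007), 29--76.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hu} L. Huang, {\it The adiabatic limit of Fu-Yau equations}, arXiv:2010.14667.

\bibitem{H} C. Hull, {\it Compactifications of the heterotic superstring}, Phys. Lett. B 178 (1986), 357--364.

\bibitem{LY} J. Li and S.T. Yau, {\it The existence of supersymmetric string theory with torsion}, J. Differential Geom. 70 (2005), 143--181.

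\bibitem{Mc} A. McNabb, {\it Strong comparison theorems for elliptic equations of second order}, J. Math. Mech. 10 (1961), 431--440.

\bibitem{PPZ1} D.H. Phong, S. Picard, and X.W. Zhang, {\it The Fu-Yau equation with negative slope parameter}, Invent. Math. 209 (2017), 541--576.

\bibitem{PPZ2} D.H. Phong, S. Picard, and X.W. Zhang, {\it The Anomaly flow and the Fu-Yau equation}, arXiv:1610.02740.

\bibitem{PPZ} D.H. Phong, S. Picard, and X.W. Zhang, {\it Fu-Yau Hessian equations}, J. Differential Geom. 118 (2021), 147--187. Numbering refers to the January 2018 version, arXiv:1801.09842.

\bibitem{Sa} D.H. Sattinger, {\it Topics in Stability and Bifurcation Theory}, Lecture Notes in Math. 309, Springer, 1973.

\bibitem{S} A. Strominger, {\it Superstrings with torsion}, Nuclear Phys. B 274 (1986), 253--284.

\end{thebibliography}

\end{document}
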